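# A counting proof of the channel simulation lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main converse theorem of Flamich's thesis *Data Compression with Relative Entropy Coding* states that simulating a channel costs at least the expected channel simulation divergence. We prove this on arbitrary Polish spaces by running the simulator on $k$ independent inputs with the same seed and counting the distinct outputs. The only other ingredient is the power series of the logarithm. We also give a short, self-contained proof of the thesis's $\frac12\log n$ redundancy bound for non-singular channels, with an explicit constant and without the finite-variance hypothesis.

## 1. The theorems

Logarithms are natural, and $0\ln0=0$. Let $X$ and $Y$ take values in Polish spaces $\mathcal X$ and $\mathcal Y$, and let
$$r=\frac{dP_{XY}}{d(P_X\otimes P_Y)}.$$
For almost every $x$, the function $r(x,\cdot)$ is the density of $P_{Y|X=x}$ with respect to $P_Y$. For almost every $y$, the function $r(\cdot,y)$ is the density of $P_{X|Y=y}$ with respect to $P_X$. The case where $r$ does not exist is treated at the end of Section 3.

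The *width function* is $w_y(h)=P_X\{x:r(x,y)\ge h\}$. It satisfies
$$\int_0^\infty w_y(h)\,dh=\int r(x,y)\,P_X(dx)=1$$
for almost every $y$. The expected channel simulation divergence, also called the *functional information*, is
$$I_F(X\to Y)=\mathbb E\,D_{CS}(P_{X|Y}\|P_X)=-\int\!\!\int_0^\infty w_y(h)\ln w_y(h)\,dh\,P_Y(dy).$$

A *simulation* of the channel consists of a seed $Z$ independent of $X$ and a measurable map $g$ with $Y=g(X,Z)$. Put $p_z(y)=P_X\{x:g(x,z)=y\}$. The cost of the simulation is
$$H(Y|Z)=\mathbb E[-\ln p_Z(Y)].$$
If the cost is finite, then $p_Z(Y)>0$ almost surely. In that case the law of $Y$ given $Z$ is almost surely discrete, with mass function $p_Z$, and
$$H(Y|Z)=-\mathbb E\sum_y p_Z(y)\ln p_Z(y).$$
The sum runs over the atoms, which may depend on $Z$.

The following is the first main result of the thesis [1, Theorem 3.1.4].

**Theorem 1.** *Every simulation satisfies $H(Y|Z)\ge I_F(X\to Y)$.*

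Its principal application concerns $n$ independent copies $(X^n,Y^n)$ of $(X,Y)$. The channel is *singular* if $r(X,Y)$ is almost surely a function of $Y$. Let $X'$ be a conditionally independent copy of $X$ given $Y$, and put
$$D=\ln r(X,Y)-\ln r(X',Y),\qquad \delta=\mathbb E\big[1-e^{-|D|}\big].$$
The variable $D$ is symmetric and almost surely finite. Two i.i.d. real variables are almost surely equal exactly when their law is a point mass. Applying this conditionally on $Y$ shows that the channel is non-singular exactly when $\delta>0$.

**Theorem 2.** *Suppose the channel is non-singular and $I(X;Y)<\infty$. For every $n\ge1$, every simulation of $X^n\to Y^n$ with seed $Z_n$ satisfies*
$$H(Y^n|Z_n)\ \ge\ nI(X;Y)+\tfrac12\ln(n+1)+\ln\frac{2\delta}{e}.$$
*In particular,*
$$\liminf_{n\to\infty}\frac{H(Y^n|Z_n)-I(X^n;Y^n)}{\ln n}\ge\frac12 .$$

The last assertion is [1, Theorem 3.1.6], which assumes the stronger condition $\operatorname{Var}\ln r(X,Y)<\infty$.

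## 2. Previous proofs and what is new

**Theorem 1.** Li and El Gamal [2, Proposition 1] proved the bound for discrete $Y$. Goc and Flamich [3] introduced $D_{CS}$ and proved its convexity. The general bound appears in [1] and in Flamich, Sriramu and Wagner [4]. Those proofs use Palm distributions of random measures and second-order stochastic dominance. The bound is now known to be achievable within one nat [5, 6, 7].

The simplest previous proof I know is that of Flamich, Hill, Alajaji and Linder [6, Section III], from November 2026. It has four steps:

1. Condition $Z$ on $Y=y$ and write $r(\cdot,y)$ as a mixture of normalised indicator functions.
2. Bound the integral of this mixture against test functions of prescribed mass.
3. Optimise over the test functions by the bathtub principle, obtaining a bound on $\int_0^p w_y^{-1}$, where $w_y^{-1}$ is the generalised inverse.
4. Integrate using the representation $D_{CS}=-1+\int_0^1p^{-1}\int_0^p w_y^{-1}(u)\,du\,dp$. This is imported from [1, Lemma 3.1.2], where it is derived by a Stieltjes substitution and two integrations by parts.

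The proof in Section 3 needs none of these steps, and does not use convexity of $D_{CS}$. It works directly from the definitions. Its only inequality says that points in disjoint sets are distinct. It never conditions the seed on the output, so discrete and continuous outputs are handled in the same way.

**Theorem 2.** Sriramu and Wagner [8] proved the asymptotic bound for certain discrete channels. The general argument in [1] uses a conditional Lindeberg–Feller theorem and an adaptation of Barron's entropic central limit theorem. A second proof in [4] uses refined large deviations under an exponential moment assumption. In the related rate-distortion problem, Fan [9] obtains a $\frac12\ln n-O(1)$ bound from a change of measure and the Kolmogorov–Rogozin inequality.

The proof in Section 4 uses Jensen's inequality and Cauchy–Schwarz, and quotes no limit theorem or anti-concentration theorem.

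**Contribution and credit.** What is new, to my knowledge, is the two proofs and the explicit inequality in Theorem 2. Several ingredients have precedents, although everything needed is proved below.

- On finite alphabets, inequality (1) is the coupling bound for the max-Doeblin coefficient; see Makur and Singh [10]. For $k=2$ it is the usual coupling inequality.
- Series equivalent to (3) have been used to express Shannon entropy through counts of distinct species [11, 12], and cumulative residual entropy through sample maxima [13]. The observation here is that, for a channel simulation, these two expansions can be compared term by term.
- The variable $T$ in Lemma 3 is the "associated random variable" of [1], in the form used in [7, 9].
- The proof of Lemma 4 combines Stein's approach to concentration bounds [14] with the standard argument bounding the total influence of a monotone Boolean function [15, Chapter 2].

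## 3. Proof of Theorem 1

We may assume $H(Y|Z)<\infty$. Fix $k\ge2$. Draw inputs $X_1,\dots,X_k$ i.i.d. from $P_X$, independently of $Z$, and run the simulator on all of them with the same seed:
$$Y_i=g(X_i,Z).$$
Let $K$ be the number of distinct values among $Y_1,\dots,Y_k$.

**Step 1: count.** Condition on the inputs. Partition $\mathcal Y$ into sets $B_1,\dots,B_k$ by putting $y$ in $B_i$ when $i$ is the least index maximising $r(X_i,y)$. The outputs that satisfy $Y_i\in B_i$ lie in disjoint sets, so
$$K\ge\sum_{i=1}^k\mathbf 1\{Y_i\in B_i\}.$$
Since $Z$ is independent of the inputs, $Y_i$ has conditional law $P_{Y|X=X_i}$, whose density is $r(X_i,\cdot)$. Hence, almost surely,
$$\mathbb E[K\mid X_1,\dots,X_k]\ \ge\ \sum_{i=1}^k\int_{B_i}r(X_i,y)\,P_Y(dy)=\int\max_i r(X_i,y)\,P_Y(dy).\tag{1}$$

**Step 2: take expectations.** Let $f_k(u)=1-(1-u)^k$, the probability of at least one success in $k$ independent trials with success probability $u$.

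Given $Z$, the outputs are i.i.d. with mass function $p_Z$. An atom $y$ therefore appears among them with probability $f_k(p_Z(y))$.

For fixed $y$, the event $\max_i r(X_i,y)\ge h$ has probability $f_k(w_y(h))$. Integrating over $h>0$ gives the expected maximum.

The expectation of (1) thus reads
$$\mathbb E\sum_y f_k\big(p_Z(y)\big)\ \ge\ \int\!\!\int_0^\infty f_k\big(w_y(h)\big)\,dh\,P_Y(dy).\tag{2}$$

**Step 3: sum over $k$.** We have $f_k(u)=u\sum_{j=0}^{k-1}(1-u)^j$, and $\sum_{k>j}\frac1{k(k-1)}=\frac1j$ for $j\ge1$. So for $0<u\le1$,
$$\sum_{k\ge2}\frac{f_k(u)}{k(k-1)}=u+u\sum_{j\ge1}\frac{(1-u)^j}{j}=u-u\ln u.\tag{3}$$
The first and last expressions also agree at $u=0$.

Divide (2) by $k(k-1)$ and sum over $k\ge2$. All terms are nonnegative, so sums and integrals may be interchanged. Since $\sum_yp_Z(y)=1$ and $\int_0^\infty w_y(h)\,dh=1$, the result is
$$1+H(Y|Z)\ \ge\ 1+I_F(X\to Y).\qquad\blacksquare$$

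**Remark (absolute continuity).** The definition of $D_{CS}$ in [1] presupposes that $r$ exists. If one sets $I_F=\infty$ otherwise, Theorem 1 remains true, because finite cost forces $r$ to exist.

To see this, use an infinite sequence of inputs. Given $Z$, the outputs are i.i.d. and discrete, so almost surely $Y_1=Y_j$ for some $j\ge2$. Each pair $(X_1,Y_j)$ with $j\ge2$ has law $P_X\otimes P_Y$. If $A$ is a null set for this law, then
$$P_{XY}(A)\le\sum_{j\ge2}\mathbb P\{(X_1,Y_j)\in A\}=0.$$

## 4. Proof of Theorem 2

The first lemma bounds $I_F-I$ in terms of $D$. For a product channel, $D$ is a symmetric random walk, and the second lemma shows that such a walk is rarely near zero.

**Lemma 3.** *For any pair $(X,Y)$ with $I(X;Y)<\infty$,*
$$I_F(X\to Y)\ \ge\ I(X;Y)-\ln\Big(\frac e2\,\mathbb E\,e^{-|D|}\Big).$$

*Proof.* Let $U$ be uniform on $(0,1)$ and independent of $(X,Y)$, and put $T=U\,r(X,Y)$. Then $\ln T$ is integrable, with $\mathbb E\ln T=I(X;Y)-1$.

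Given $Y=y$, the density of $T$ at $h>0$ is
$$\int_{\{x:\,r(x,y)\ge h\}}\frac1{r(x,y)}\;r(x,y)\,P_X(dx)=w_y(h).$$
Hence $I_F(X\to Y)=\mathbb E[-\ln w_Y(T)]$, and Jensen's inequality gives
$$I_F(X\to Y)-I(X;Y)+1=\mathbb E\big[-\ln\big(T\,w_Y(T)\big)\big]\ \ge\ -\ln\mathbb E\big[T\,w_Y(T)\big].\tag{4}$$

The number $w_y(h)^2$ is the $P_X\otimes P_X$-measure of the set where $\min\{r(x,y),r(x',y)\}\ge h$. Therefore
$$
\begin{aligned}
\mathbb E\big[T\,w_Y(T)\big]
&=\int\!\!\int_0^\infty h\,w_y(h)^2\,dh\,P_Y(dy)\\
&=\frac12\iiint\min\{r(x,y),r(x',y)\}^2\,P_X(dx)\,P_X(dx')\,P_Y(dy)\\
&=\frac12\,\mathbb E\,e^{-|D|}.
\end{aligned}
$$
The last equality holds because $\min\{a,b\}^2=ab\,e^{-|\ln a-\ln b|}$ for $a,b>0$, and $(X,X',Y)$ has density $r(x,y)\,r(x',y)$. Substituting into (4) proves the lemma. $\blacksquare$

**Lemma 4.** *Let $D_1,D_2,\dots$ be i.i.d. symmetric real random variables. Put $S_n=D_1+\dots+D_n$ and $\delta=\mathbb E[1-e^{-|D_1|}]$. Then*
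$$\delta\;\mathbb E\,e^{-|S_n|}\le\frac1{\sqrt{n+1}}.$$

*Proof.* Let $F(s)=\int_0^se^{-|t|}\,dt$, so that $|F|\le1$. Let $\varepsilon_i=\operatorname{sgn}D_i$, with $\operatorname{sgn}0=0$.

The variable $D_{n+1}$ is symmetric and independent of $S_n$. Together with $e^{-|s+t|}\ge e^{-|s|}e^{-|t|}$, this gives
$$
\begin{aligned}
\mathbb E\big[\varepsilon_{n+1}F(S_{n+1})\big]
&=\tfrac12\,\mathbb E\big[F(S_n+|D_{n+1}|)-F(S_n-|D_{n+1}|)\big]\\
&=\tfrac12\,\mathbb E\int_{-|D_{n+1}|}^{|D_{n+1}|}e^{-|S_n+t|}\,dt\\
&\ge\delta\;\mathbb E\,e^{-|S_n|}.
\end{aligned}
$$

By exchangeability, the left side is unchanged if $\varepsilon_{n+1}$ is replaced by the average $\bar\varepsilon=(\varepsilon_1+\dots+\varepsilon_{n+1})/(n+1)$. The signs are independent, centred and bounded by one in absolute value. Cauchy–Schwarz therefore gives
$$\mathbb E\big[\bar\varepsilon\,F(S_{n+1})\big]\le\big(\mathbb E\,\bar\varepsilon^{\,2}\big)^{1/2}\le\frac1{\sqrt{n+1}}.\qquad\blacksquare$$

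*Proof of Theorem 2.* For the pair $(X^n,Y^n)$, the density ratio is the product of the one-letter ratios, and the mutual information is $nI(X;Y)$. The triple $(X^n,X'^n,Y^n)$ consists of $n$ independent copies of $(X,X',Y)$. So the variable playing the role of $D$ for this pair is a sum $S_n$ of $n$ independent copies of $D$.

Applying Theorem 1, Lemma 3 and Lemma 4 in turn,
$$
\begin{aligned}
H(Y^n|Z_n)&\ge I_F(X^n\to Y^n)\\
&\ge nI(X;Y)-\ln\Big(\frac e2\,\mathbb E\,e^{-|S_n|}\Big)\\
&\ge nI(X;Y)+\tfrac12\ln(n+1)+\ln\frac{2\delta}e.\qquad\blacksquare
\end{aligned}
$$

**Remark (sharpness).** Suppose $V=\mathbb E\operatorname{Var}(\ln r(X,Y)\mid Y)$ is finite. Li [7, Section IV] shows that the optimal cost of simulating $X^n\to Y^n$ is at most
$$nI(X;Y)+\tfrac12\ln\big(2\pi e\,(nV+\pi^2/6)\big)-\gamma,$$
where $\gamma$ is Euler's constant. In this case Theorem 2 is sharp up to an additive constant depending only on $P_{XY}$. This upper bound is not used in the proofs above.
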